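\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{{\sc Proof. }}{\hfill$\Box$\vspace{0.1in}}
\newcommand{\loss}{\mathit{loss}}
\newcommand{\capa}{\mathit{cap}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\rk}{\mathit{rk}}

\title{Kernels for Maximum Internal Spanning Tree:\\
Below $2k$ Vertices and Above the Matching Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the parameterized {\em maximum internal spanning tree problem}, the input is a connected
graph $G$ and an integer $k$, and the question is whether some spanning tree of $G$ has at
least $k$ internal vertices. The smallest kernel known for this problem, found in 2014, has
$2k$ vertices. We give a kernel with fewer than $\frac{8}{5}k$ vertices. The same kernel has
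fewer than $8(k-\mu)$ vertices, where $\mu$ is the matching number of $G$. Since $\mu$
internal vertices can always be attained, this is a linear kernel for the problem
parameterized above its matching guarantee. It also yields a $\frac{1}{4}$-approximation
algorithm for the number of internal vertices in excess of $\mu$. All three results follow
from one theorem: in polynomial time and without loss of optimality, every instance can be
solved or reduced to a graph for which we can construct a spanning tree with at least five
eighths of its vertices internal.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the {\em maximum internal spanning tree problem} (MIST for short), we look for a spanning
tree of a connected graph $G$ with as many internal vertices as possible. MIST contains the
Hamiltonian path problem and is APX-hard \cite{LZ14}. It has therefore been studied mainly
through approximation and through parameterized complexity.

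Prieto and Sloper \cite{PS03} gave an approximation algorithm of ratio $\frac{1}{2}$. After
several improvements based on local search, Li and Zhu \cite{LZ14} reached $\frac{3}{4}$ by
starting from a path-cycle cover of $G$. Chen, Harada, and Wang \cite{CHW16} then reached
$\frac{13}{17}$. Their algorithm reduces $G$ by safe operations, preprocesses a path-cycle
cover, and turns the cover into a tree. They suggested that this kind of structure could
also be useful for parameterized algorithms, and their suggestion is our starting point.
For the vertex-weighted version of MIST, Zhang and Zhang \cite{ZZ26} recently obtained a
ratio of $\frac{7}{10}$.

The parameterized version (PMIST for short) asks whether $k$ internal vertices can be
attained. It can be solved in randomized time $2^kn^{O(1)}$ \cite{BKK17}, and a randomized
subexponential algorithm has recently been announced for the special case of Hamiltonian
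paths \cite{ELSX26}. A separate question is how much of an instance can be removed in
polynomial time. Prieto and Sloper gave kernels with $O(k^3)$ and $O(k^2)$ vertices
\cite{PS03,PS05}. Fomin, Gaspers, Saurabh, and Thomass\'e \cite{FGST13} introduced a reduction
rule based on hypertrees and obtained $3k$ vertices. Li, Wang, Chen, and Cao \cite{LWCC15}
proved that a graph to which this rule does not apply has a spanning tree with at least half
of its vertices internal. This gives a kernel with $2k$ vertices. They remarked that kernels
of this size have resisted improvement for many graph problems, and to our knowledge their
bound has remained the best for PMIST.

In this paper, we raise the fraction from $\frac{1}{2}$ to $\frac{5}{8}$, using stronger
reduction rules (Theorem~\ref{th:main}). The first consequence is a kernel with fewer than
$\frac{8}{5}k$ vertices.

The second consequence depends on the fraction being strictly larger than $\frac{1}{2}$. Let
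$\mu(G)$ be the size of a maximum matching of $G$. If $G$ has at least three vertices, then
the optimum of MIST lies between $\mu(G)$ and $2\mu(G)$. So an instance is nontrivial only
when $k>\mu(G)$, and it is natural to take $k-\mu(G)$ as the parameter, in the spirit of
Mahajan and Raman \cite{MR99}. This parameter can be a constant while $k$ is linear in the
number of vertices. We show that our kernel has fewer than $8(k-\mu(G))$ vertices, and that
the excess of the optimum over $\mu(G)$ can be approximated within a ratio of $\frac{1}{4}$.
We know of no earlier work on this parameterization. We do not improve the approximation
ratio of MIST itself.

The proof has three ingredients. The first is a reduction rule that generalizes the rule of
\cite{FGST13}. It removes adjacent pairs of vertices as well as single vertices, and it takes
advantage of vertices already known to be internal. The second is a path-cycle cover, as in
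\cite{LZ14,CHW16}, preprocessed so that no two consecutive vertices of a path can be reached
from different endpoints. The third is to connect all paths of the cover at once by
Rado's theorem on independent transversals. (Seb\H{o} and Vygen \cite{SV14} made a related
use of that theorem for ear decompositions.) The min-max formula splits the paths into groups.
In each group, the endpoints either have many neighbors or have few. In the former case
the paths are long on average, and in the latter case the reduction rule applies.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:reduce} gives the reduction rules
and an outline of the algorithm. Sections~\ref{sec:pcc} through~\ref{sec:trans} describe how
the cover is computed, preprocessed, and turned into a tree. Section~\ref{sec:analysis}
contains the counting argument and the main results.

\section{Basic Definitions}\label{sec:def}
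Graphs are undirected and, unless stated otherwise, simple. For a set $U$ of vertices, $N(U)$
is the set of vertices outside $U$ that have a neighbor in $U$. For a connected graph $G$,
$\opt(G)$ is the largest number of vertices of degree at least~2 in a spanning tree of $G$.

If $G$ is connected and has at least three vertices, then
\begin{equation}\label{eq:mu}
\mu(G)\le \opt(G)\le 2\mu(G).
\end{equation}
For the first inequality, extend a maximum matching to a spanning tree; every matching edge
then has an internal endpoint. For the second, root an optimal tree and, from the top down,
match each unmatched internal vertex with a child.

A {\em marked graph} is a graph $H$ with a set $M$ of {\em marked} vertices, such that $H$ is
connected or every component of $H$ contains a marked vertex. A marked vertex stands for a
vertex with a pendant leaf. Accordingly, $\hat{H}$ denotes the graph obtained by attaching a
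new leaf to each marked vertex. For a set $U$ of vertices, or a subgraph with vertex set $U$,
we define the {\em size} and the {\em capacity} by
\[
\|U\|=|U\setminus M|+2|U\cap M|,\qquad \capa(U)=2|U\setminus M|+|U\cap M|.
\]
Thus $\hat{H}$ has $\|H\|$ vertices. Note that $\mu(\hat{H})=|M|+\mu(H-M)$.

Let $F$ be a spanning forest of $H$, that is, any acyclic spanning subgraph. A vertex is
{\em lost} in $F$ if it is unmarked and has degree at most~1 in $F$. Let $\loss(F)$ be the
number of lost vertices, and let $w(F)=|V(H)|-\loss(F)$. We write $\lambda(H)$ for the minimum
of $\loss(F)$ and $\opt(H)$ for the maximum of $w(F)$. Adding edges to a forest never increases
its loss. So the new meaning of $\opt$ agrees with the old one when $M=\emptyset$. Moreover,
$\opt(H)=\opt(\hat{H})$ if $H$ is connected and has at least two vertices.

Let $(E_i)_{i\in I}$ be subsets of a matroid with rank function $\rho$. A {\em selection}
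assigns distinct elements $e_i\in E_i$ to some of the indices $i$, so that the assigned
elements form an independent set. We use the defect form of Rado's theorem. Its algorithmic
part follows from matroid intersection.

\begin{theorem}\label{th:rado}{\rm (Rado \cite{Rad42}; see \cite[Chapter 41]{Sch03})}
The maximum size of a selection equals
\[
\min_{J\subseteq I}\ \Bigl(\rho\Bigl(\bigcup_{i\in J}E_i\Bigr)+|I\setminus J|\Bigr).
\]
Given an independence oracle, a maximum selection and a minimizing set $J$ can be found in
polynomial time.
\end{theorem}

\section{Safe Reduction Rules}\label{sec:reduce}
An operation that turns a marked graph $H$ into a marked graph $H'$ is {\em safe} if it
decreases the total number of vertices and edges, and we can compute an integer $c\ge 0$
such that
\begin{enumerate}
\item[(S1)] $\opt(H)\le\opt(H')+c$;
\item[(S2)] from any spanning forest $F'$ of $H'$, a spanning forest $F$ of $H$ with
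$w(F)\ge w(F')+c$ can be computed in polynomial time;
\item[(S3)] $\mu(\hat{H})\le\mu(\hat{H}')+c$.
\end{enumerate}
The first two conditions give $\opt(H)=\opt(H')+c$. The third ensures that the parameter
$k-\mu$ does not increase.

\subsection{Local Rules}
The following operations are variants, for marked graphs, of local rules in
\cite{LZ14,CHW16}. Operations~2 through~5 are performed only when $H$ is connected and has at
least six vertices.

\begin{description}
\item[Operation 1.] If two marked vertices lie in different components, identify them into
one marked vertex.
\item[Operation 2.] If two marked vertices are adjacent, delete the edge between them.
\item[Operation 3.] If an unmarked vertex $v$ has only one neighbor $z$, delete $v$ and mark
$z$ (if it is not already marked).
\item[Operation 4.] If an unmarked vertex $x$ has exactly two neighbors $a$ and $b$, and $ab$
is an edge, delete $ab$.
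\item[Operation 5.] If three unmarked vertices form a triangle $U$, and $N(U)$ consists of one
marked vertex, delete $U$.
\end{description}

\begin{lemma}\label{lem:local}
Operations 1 through 5 are safe.
\end{lemma}
\begin{proof}
{\em Operation 1:} The spanning forests of $H$ and $H'$ correspond to each other and have the
same losses. The number of vertices and $\mu(\hat{H})$ both decrease by~1, so we take $c=1$.

{\em Operation 2:} Deleting this edge changes neither the loss of a forest nor the graph
$H-M$. We take $c=0$.

{\em Operation 3:} The vertex $v$ is lost in every forest, so $\lambda(H)\ge\lambda(H')+1$.
Conversely, extend $F'$ to a spanning tree of $H'$ and add the edge $vz$. Then $z$ has degree
at least~2, so the loss grows by at most~1. The graph $\hat{H}'$ is $\hat{H}$, up to the
removal of one of two leaves attached to $z$. We take $c=0$.

{\em Operation 4:} Suppose that an optimal spanning tree contains $ab$. Then $x$ is a leaf of
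it, adjacent to $a$, say. Replacing $ab$ by $xb$ makes $x$ internal and decreases only the
degree of $a$, so the new tree is also optimal. If a matching of $H-M$ contains $ab$, then it
does not cover $x$, and we can replace $ab$ by $ax$. We take $c=0$.

{\em Operation 5:} A forest on four vertices has at least two vertices of degree at most~1.
So every spanning forest of $H$ loses a vertex of $U$. Attaching $U$ to its marked neighbor as
a path loses exactly one. Since $\mu(\hat{H})$ decreases by~1, we can take $c=2$.
\end{proof}

We call $H$ {\em reduced} if it is connected, has at least six vertices, and admits none of
these operations. In a reduced graph, $M$ is independent and every unmarked vertex has degree
at least~2.

\subsection{Dense Families}
Let $H$ be reduced. A {\em unit} is either a single vertex or a set of two adjacent unmarked
vertices. A {\em family} is a set ${\cal X}$ of disjoint units such that no edge joins two of
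them. We write $V({\cal X})$ for the union of the units and $N({\cal X})$ for
$N(V({\cal X}))$.

Let ${\cal X}$ be a family and $Z=N({\cal X})$. Each unit $U\in{\cal X}$ has {\em options} of
two kinds.
\begin{itemize}
\item If $U$ is unmarked, $a$ and $b$ are distinct vertices of $Z$, and $H$ has a path from $a$
to $b$ whose set of internal vertices is $U$, then the {\em link} $ab$ is an option of $U$.
To {\em insert} $U$ along this link means to add such a path to a forest.
\item Each unmarked vertex of $N(U)$ is an option of $U$.
\end{itemize}
To {\em hang} $U$ on a vertex $z\in N(U)$ means to add a path that starts at $z$ and has vertex
set $\{z\}\cup U$. An inserted unit has no lost vertex. A hung unit has one lost vertex if it
is unmarked, and none if it is marked.

Call a set of options independent if its links form a forest on $Z$. This defines a matroid,
the direct sum of a graphic matroid and a free matroid. Let $\rk({\cal X})$ be the rank of the
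set of all options of the units in ${\cal X}$. We call ${\cal X}$ {\em dense} if it is nonempty
and $|{\cal X}|\ge\rk({\cal X})$.

\begin{lemma}\label{lem:cap}
A nonempty family ${\cal X}$ with $|{\cal X}|\ge\capa(N({\cal X}))-1$ is dense.
\end{lemma}
\begin{proof}
The set $Z=N({\cal X})$ is nonempty, and
$\rk({\cal X})\le(|Z|-1)+|Z\setminus M|=\capa(Z)-1$.
\end{proof}

The {\em classes} of ${\cal X}$ are the vertex sets of the components of the graph on $Z$
formed by all links. If $U$ is unmarked, then $N(U)$ lies in one class. This is clear if $U$ is
a single vertex. If $U=\{x,x'\}$, then both $x$ and $x'$ have neighbors in $Z$, and each such
neighbor of $x$ is equal or linked to each such neighbor of $x'$. A vertex of $Z$ is
{\em solitary} if it is unmarked and forms a class by itself.

We call a nonempty family ${\cal X}$ {\em reducible} if we are given a selection of options
for its units that satisfies the next two conditions.
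\begin{itemize}
\item[C1.] The selected links form a spanning tree of each class, and each $z\in Z\setminus M$
is selected by some unit, denoted by $U_z$.
\item[C2.] The solitary vertices can be ordered as $z_1,\ldots,z_h$ so that each $z_i$ has a
neighbor outside $U_{z_i}\cup U_{z_{i+1}}\cup\cdots\cup U_{z_h}$.
\end{itemize}

\begin{lemma}\label{lem:dense}
Given a dense family, we can find a reducible family in polynomial time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{th:rado} to the option sets of the units of a dense family ${\cal X}$. Since
$\rk({\cal X})\le|{\cal X}|$, if the empty subfamily attains the minimum then so does
${\cal X}$. Hence we obtain a nonempty subfamily ${\cal Y}$ and a selection of size
$\rk({\cal Y})+|{\cal X}\setminus{\cal Y}|$. At least $\rk({\cal Y})$ units of ${\cal Y}$ receive
an option, so their selected options form a basis of the set of all options of ${\cal Y}$. This
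is Condition~C1 for ${\cal Y}$.

To test Condition~C2, start with the set $W$ of solitary vertices of ${\cal Y}$. As long as some
vertex of $W$ has a neighbor outside $\bigcup_{z\in W}U_z$, remove that vertex from $W$. If $W$
becomes empty, then the order of removal satisfies~C2.

Suppose that the process stops with $W\ne\emptyset$. For $z\in W$, the unit $U_z$ is either a
marked vertex or an unmarked unit whose only neighbor is $z$. Let $W'$ consist of those $z\in W$
for which $U_z$ is marked. If $W'$ were empty, then $\{z\}\cup U_z$ would be a component of $H$
for each $z\in W$, which is impossible since $H$ is reduced. Each vertex of $W'$ has all its
neighbors among the $|W'|$ marked vertices $U_z$ with $z\in W'$. So the vertices of $W'$, taken
as units, form a family, which is dense by Lemma~\ref{lem:cap}. We repeat the first paragraph
with this family. All its neighbors are marked, so this time there are no solitary vertices.
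\end{proof}

\begin{description}
\item[Operation 6.] Given a reducible family ${\cal X}$, delete $V({\cal X})$ and merge each
class into one marked vertex. Discard loops and parallel edges.
\end{description}

\begin{lemma}\label{lem:op6}
Operation 6 is safe.
\end{lemma}
\begin{proof}
Since $H$ is connected, every component of $H'$ contains a merged vertex. So $H'$ is a marked
graph. Let $Z=N({\cal X})$, let $u$ be the number of unmarked units, and let $b$ be $|Z|$ minus
the number of classes. Exactly $b$ units have selected a link. Let $p$ be the number of units
that are marked or have two vertices. Then $|V(H)|-|V(H')|=u+p+b$. We take $c=p+2b$, so that
(S1) and (S2) say that the losses in $H$ and $H'$ differ by $u-b$.

{\em Condition (S1):} Let $F$ be a spanning forest of $H$, and let $f$ be the number of unmarked
units with no lost vertex. For each of these units, $F$ contains a path between two distinct
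vertices of one class, whose set of internal vertices is a nonempty subset of the unit. Let
$F_0=F-V({\cal X})$. If we add one auxiliary edge to $F_0$ in place of each of these $f$ paths, we
still have a forest. With $b-f$ further auxiliary edges, we can extend these $f$ edges to
spanning trees of the classes. The resulting graph has cycle rank at most $b-f$. Contracting all
auxiliary edges shows that the multigraph obtained from $F_0$ by merging the classes also has
cycle rank at most $b-f$.

Every cycle of this multigraph passes through a merged vertex. So we can turn it into a spanning
forest $F'$ of $H'$ by deleting at most $b-f$ edges, each incident to a merged vertex. Each
deletion creates at most one lost vertex. Since $F$ loses at least $u-f$ vertices of
$V({\cal X})$,
\[
\loss(F')\le\loss(F)-(u-f)+(b-f)=\loss(F)-(u-b).
\]

{\em Condition (S2):} Given $F'$, replace each of its edges by a corresponding edge of $H$.
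Insert each unit that selected a link along that link. Hang $U_z$ on $z$ for each
$z\in Z\setminus M$, and hang every other unit on an arbitrary neighbor. By Condition~C1, the
result is a spanning forest $F$ of $H$. It loses $u-b$ vertices of $V({\cal X})$. The vertices
outside $Z\cup V({\cal X})$ have the same degrees as in $F'$. Every vertex of $Z\setminus M$ that
is not solitary has degree at least~2.

Now process $z_1,\ldots,z_h$ in this order. If $z_i$ has degree~1, add an edge from $z_i$ to a
neighbor given by Condition~C2. No added edge touches the unit of a later solitary vertex. So,
if $z_i$ has degree~1 when it is processed, its component is $\{z_i\}\cup U_{z_i}$, and the new
edge creates no cycle. In the end no vertex of $Z$ is lost, and $\loss(F)\le\loss(F')+u-b$.

{\em Condition (S3):} Let $\mu_0$ be the matching number of the graph obtained from
$H-Z-V({\cal X})$ by attaching a leaf to each marked vertex. Deleting $Z$ from $\hat{H}$ shows that
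$\mu(\hat{H})\le|Z|+p+\mu_0$. On the other hand, $\mu(\hat{H}')=(|Z|-b)+\mu_0$. The difference is at
most $p+b\le c$.
\end{proof}

\subsection{The Algorithm}\label{subsec:algo}
The algorithm does not search for dense families directly. It tries to build a good spanning
tree, and every failure exhibits a dense family.

\begin{enumerate}
\item Let $H$ be the input graph $G$, with no marked vertices.
\item\label{step:reduce} Perform Operations 1 through 5 as long as possible. If now
$|V(H)|\le 5$, compute an optimal spanning tree $T$ of $H$ and go to Step~\ref{step:out}.
\item\label{step:pcc} Compute a proper path-cycle cover ${\cal C}$ of $H$
(Section~\ref{sec:pcc}).
\item\label{step:prep} Preprocess ${\cal C}$ (Section~\ref{sec:prep}).
\item\label{step:trans} Transform ${\cal C}$ into a spanning tree $T$ of $H$ with
$w(T)\ge\frac{5}{8}\|H\|$ (Sections~\ref{sec:trans} and~\ref{sec:analysis}).
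\item\label{step:out} Return $H$, $T$, and the sum of the constants $c$ of the safe operations
performed.
\end{enumerate}

Each of Steps~\ref{step:pcc} through~\ref{step:trans} either succeeds or finds a dense family.
In the latter case we apply Lemma~\ref{lem:dense}, perform Operation~6, and return to
Step~\ref{step:reduce}. In describing these three steps, we assume that $H$ is reduced.

\section{Computing a Proper Path-Cycle Cover ${\cal C}$}\label{sec:pcc}
A {\em path-cycle cover} of $H$ is a spanning subgraph ${\cal C}$ of maximum degree at most~2. It
is {\em proper} if it has no isolated vertex, every marked vertex has degree~1 in it, and no
vertex has two marked neighbors in it. By a path or a cycle {\em of ${\cal C}$} we always mean a
component of ${\cal C}$.

\begin{lemma}\label{lem:pcc}
In polynomial time, we can find a proper path-cycle cover or a dense family.
\end{lemma}
\begin{proof}
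Give every vertex a first {\em slot}, and every unmarked vertex a second slot as well. An
unmarked vertex may use any slot of a neighbor. A marked vertex may use only the second slot of a
neighbor. By bipartite matching, we try to assign distinct slots to all vertices.

{\em Case 1: There is no such assignment.} By Hall's theorem, we find a set $A$ of vertices that
together may use fewer than $|A|$ slots. Let $A_0$ consist of the vertices of $A$ with no neighbor
in $A$. Each $v\in A\setminus A_0$ has a slot that some vertex of $A$ may use, because $v$ has a
neighbor in $A$ and $M$ is independent. No vertex of $A_0$ may use that slot. Hence the vertices
of $A_0$ together may use fewer than $|A_0|$ slots, that is,
\[
|N(A_0\setminus M)|+|N(A_0)\setminus M|<|A_0|.
\]
The vertices of $A_0$ form a family whose rank is at most the left side. This family is dense.

{\em Case 2: The assignment exists.} Let $f(v)$ be the neighbor whose slot is assigned to $v$.
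Under $f$, a marked vertex has at most one preimage. An unmarked vertex has at most two, of which
at most one is marked. So any vertex, together with a nonempty set of its preimages, spans a path
on two or three vertices that has at most one marked vertex and no marked internal vertex. It
suffices to partition $V(H)$ into paths with these properties.

Each component of the digraph with arcs $(v,f(v))$ contains exactly one directed cycle, possibly
of length~2. As long as some vertex is at distance at least~2 from its cycle, take a vertex $v$ of
maximum distance. Form a path from $f(v)$ and all its remaining preimages, and remove it. These
preimages have no remaining preimages, so the set of remaining vertices stays closed under $f$.

Now every remaining vertex lies on a cycle or is mapped to one. Call a vertex on a cycle a
{\em center} if it has a remaining preimage off the cycle. Suppose that a cycle has a center.
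Deleting the centers leaves directed segments, each followed by a center. Split each segment into
consecutive pairs, starting at its first vertex. Group each center with its preimage off the
cycle, and also with its predecessor on the cycle if that vertex is left over from a segment.

Suppose that a cycle has no center. If it is even, split it into consecutive pairs. If it is odd,
it has two consecutive unmarked vertices. Group these with the next vertex, and split the rest
into consecutive pairs.
\end{proof}

\section{Preprocessing ${\cal C}$}\label{sec:prep}
Let ${\cal C}$ be a proper path-cycle cover. A {\em free end} is an unmarked endpoint of a path of
${\cal C}$. We distinguish three kinds of paths of ${\cal C}$:
\begin{itemize}
\item a {\em pair} consists of two unmarked vertices, and has size~2;
\item a {\em stub} consists of a marked vertex and an unmarked vertex, and has size~3;
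\item a {\em long path} has at least three vertices.
\end{itemize}
Since ${\cal C}$ is proper, a path with two marked endpoints has size at least~6, and a free end
whose neighbor in ${\cal C}$ is marked lies in a stub. Adapting a term of \cite{CHW16}, we call a
path {\em dead} if none of its unmarked endpoints has a neighbor outside the path.

Let $X$ be a set of free ends. We say that $x\in X$ {\em $X$-hits} a vertex $y$ if $H$ contains a
path
\begin{equation}\label{eq:hit}
x=x_0,\ q_1,\ x_1,\ \ldots,\ q_m,\ x_m,\ y\qquad(m\ge 0)
\end{equation}
with the following properties:
\begin{itemize}
\item for $1\le i\le m$, the edge $q_ix_i$ is a stub, with $q_i\in M$ and $x_i\in X$;
\item the other edges of the path are not in ${\cal C}$;
\item if $x$ lies in a stub, then $m=0$ and $y$ is unmarked.
\end{itemize}
The vertices that $x$ hits can be found by a graph search.

We repeatedly perform the first applicable operation in the following list. Operations~7, 8,
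and~10 have counterparts in \cite{CHW16}. Operation~9 augments along an alternating trail, and the
last property above is what keeps ${\cal C}$ proper.

\begin{description}
\item[Operation 7.] If an edge not in ${\cal C}$ joins two free ends, add it to ${\cal C}$.
\item[Operation 8.] If a free end $x$ is adjacent to a vertex $y$ of a cycle of ${\cal C}$, replace
one edge of the cycle at $y$ by $xy$.
\item[Operation 9.] Let $X$ be the set of all free ends, and let $yy'$ be an edge of a path of
${\cal C}$ with $y'$ unmarked. Suppose that $x$ $X$-hits $y$, and that a free end $x'\ne x$ is joined
to $y'$ by an edge not in ${\cal C}$. Then delete $yy'$ and the edges $q_ix_i$ of the
path~(\ref{eq:hit}), and add $x'y'$ and the other edges of that path.
\item[Operation 10.] Let $Q$ be a dead path of ${\cal C}$ with $\|Q\|\le 5$. If $Q$ has no marked
vertex and $H$ has a cycle with vertex set $V(Q)$, replace $Q$ by this cycle. Otherwise, if $H$ has
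a path with vertex set $V(Q)$ that is not dead and has no marked internal vertex, replace $Q$ by
this path.
\end{description}

\begin{lemma}\label{lem:terminate}
Operations 7 through 10 keep ${\cal C}$ a proper path-cycle cover, and the preprocessing ends in
polynomial time.
\end{lemma}
\begin{proof}
The first claim is clear for Operations~7 and~8. It is also clear for Operation~10, because $Q$
has at most one marked vertex.

Consider Operation~9. As Operation~7 is not applicable, $y'$ is not a free end. So $y'$ is not on
the path~(\ref{eq:hit}), and all added edges are distinct. The degrees of $x$ and $x'$ grow from~1
to~2, even if $x'$ is one of $x_1,\ldots,x_m$, and all other degrees stay the same. Only
$x_0,\ldots,x_m$ can gain a marked neighbor, and each gains at most one. For $i\ge 1$, the vertex
$x_i$ loses its old marked neighbor $q_i$. If $x_0$ gains a marked neighbor, then it was not in a
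stub, so its old neighbor is unmarked. Hence ${\cal C}$ remains proper.

Each operation increases the number of edges, or keeps it and decreases the number of components,
or keeps both and decreases the number of dead paths. So $O(|V(H)|^3)$ operations are performed.
\end{proof}

\begin{lemma}\label{lem:prep}
After the preprocessing, the following statements hold for every set $X$ of free ends.
\begin{enumerate}
\item\label{stat:inner} Every $X$-hit vertex lies on a path of ${\cal C}$ and is not a free end.
\item\label{stat:unique} If two vertices are adjacent in ${\cal C}$ and both are $X$-hit, then each
of them is $X$-hit by exactly one free end, and this free end is the same for both.
\item\label{stat:dead} If ${\cal C}$ has a dead path of size at most~5, then we can find a dense
family.
\end{enumerate}
\end{lemma}
\begin{proof}
{\em Statement~\ref{stat:inner}:} Otherwise Operation~7 or~8 would apply to the last edge of the
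path~(\ref{eq:hit}).

{\em Statement~\ref{stat:unique}:} Let $y$ and $y'$ be the two vertices. Since $M$ is independent,
we may assume that $y'$ is unmarked. Let $x$ be any free end that $X$-hits $y'$, and let $x'$ be the
vertex preceding $y'$ on the corresponding path. Since Operation~9 is not applicable, $x'$ is the
only free end that $X$-hits $y$. It remains to show that $x=x'$.

If $x\ne x'$, then $x'$ lies in a stub. So $y$ is unmarked and $x'y$ is an edge not in ${\cal C}$. By
Statement~\ref{stat:inner}, $y$ is not a free end, and hence it is not on the path from $x$ to $y'$.
Replacing $y'$ by $y$ in this path shows that $x$ also $X$-hits $y$, a contradiction.

{\em Statement~\ref{stat:dead}:} Let $Q=v_1\cdots v_j$ be such a path. It has a free end, say $v_1$.
The vertex $v_1$ has degree at least~2 in $H$, and all its neighbors lie in $Q$. We have
$N(v_1)\ne\{v_2,v_3\}$ because Operation~4 is not applicable. If $j=5$, then $Q$ has no marked vertex,
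and $v_1v_5$ is not an edge because Operation~7 is not applicable. It follows that $j\ge 4$ and
$v_1v_4$ is an edge. Replacing $v_3v_4$ by $v_1v_4$ in $Q$ gives a path with endpoint $v_3$. Since
Operation~10 is not applicable, $N(v_3)\subseteq V(Q)$.

Suppose that $j=4$. Then $v_4$ is marked, since Operation~7 is not applicable. If $v_1v_3$ were an
edge, the path $v_2v_1v_3v_4$ would also be dead, and Operation~5 would apply to $\{v_1,v_2,v_3\}$.
So $v_1$ and $v_3$ form a family with neighborhood $\{v_2,v_4\}$, which has capacity~3. This family is
dense by Lemma~\ref{lem:cap}.

Suppose that $j=5$. By symmetry, $v_2v_5$ is an edge. If $v_1v_3$ were an edge, Operation~10 would
replace $Q$ by the cycle $v_1v_3v_2v_5v_4$. By symmetry, $v_3v_5$ is not an edge either. So $v_1$, $v_3$,
and $v_5$ form a family with neighborhood $\{v_2,v_4\}$, which has capacity~4. This family is dense by
Lemma~\ref{lem:cap}.
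\end{proof}

By Statement~\ref{stat:dead}, we assume from now on that every dead path of ${\cal C}$ has size at
least~6.

\section{Transforming ${\cal C}$ into a Spanning Tree}\label{sec:trans}
Let $\Gamma$ be the multigraph with one node for each path of ${\cal C}$ and one edge for each edge of
$H$ between two different paths. For a free end $x$, let $E_x$ be the set of edges of $\Gamma$ that
are incident to $x$ in $H$. We build $T$ in three stages.

\begin{enumerate}
\item Compute a maximum selection for the sets $E_x$ in the graphic matroid of $\Gamma$. Let $F$ be the
forest formed by the paths of ${\cal C}$ and the selected edges.
\item As long as some cycle of ${\cal C}$ is not covered by $F$, choose such a cycle with an edge $uv$
from a vertex $u$ of the cycle to a vertex $v$ of $F$. Add $uv$ to $F$, together with the cycle minus
one edge at $u$.

({\em Comment:} Such a cycle exists by connectivity, unless $F$ is empty. If ${\cal C}$ has no paths, we
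first initialize $F$ as a path through all vertices of two adjacent cycles, or of the only cycle if
there is just one. This path has at least six vertices.)
\item Extend $F$ arbitrarily to a spanning tree $T$ of $H$.
\end{enumerate}

Let $X^*$ be a set of free ends that attains the minimum in Theorem~\ref{th:rado} for the first
stage. The edges in $\bigcup_{x\in X^*}E_x$ divide the nodes of $\Gamma$ into connected components. We
call these sets of paths {\em groups}. For a group $K$, let $t_K$ be its number of paths, $X_K$ the set
of its vertices in $X^*$, and $\|K\|$ the sum of the sizes of its paths. Let $n_c$ be the number of
vertices on cycles of ${\cal C}$.

\begin{lemma}\label{lem:loss}
$\loss(T)\le\frac{1}{3}n_c+\sum_K(|X_K|-t_K+1)$, where $K$ ranges over all groups.
\end{lemma}
\begin{proof}
After the first stage, a vertex of $F$ can be lost only if it is a free end that received no edge in
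the selection. By Theorem~\ref{th:rado}, the number of such free ends is $|X^*|$ minus the rank of
$\bigcup_{x\in X^*}E_x$. This rank is $\sum_K(t_K-1)$. The second stage adds at most one lost vertex
for every three vertices that it adds.
\end{proof}

\section{Performance Analysis}\label{sec:analysis}
Fix a group $K$, and write $t=t_K$ and $X=X_K$. Let $d$ be the number of free ends of $K$ that are not
in $X$, and let
\[
\sigma=\|K\|-3t=\sum_{Q\in K}(\|Q\|-3).
\]
A pair contributes $-1$ to $\sigma$, and every other path contributes a nonnegative amount. Our aim
is to bound $\sigma$ from below.

In this section, ``hit'' means $X$-hit. All neighbors of a vertex of $X$ lie in $K$, by the definition
of a group and because Operation~8 is not applicable. So all hit vertices lie in $K$.

A {\em run} is a maximal subpath, with at least two vertices, of a path of $K$ such that all its
vertices are hit. By Lemma~\ref{lem:prep}, runs occur only in long paths, and all vertices of a run are
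hit by one and the same free end and by no other. We call this free end the {\em owner} of the run. Let
$r$ be the number of runs and $S$ the set of owners, so that $|S|\le r$. Let $Z$ be the set of vertices
hit by some free end in $X\setminus S$. No vertex of $Z$ lies in a run.

The {\em candidates} are the pairs of $K$ and the single free ends of $K$ whose neighbor in ${\cal C}$
lies in $Z$. They are disjoint units, and no edge joins two of them because Operation~7 is not
applicable. Let $\alpha$ be the number of candidates, and let ${\cal X}$ be the family of those
candidates that are contained in $X\setminus S$. Every other candidate contains an owner or a free end
outside $X$, so
\begin{equation}\label{eq:cand}
\alpha\le|{\cal X}|+d+|S|\le|{\cal X}|+d+r.
\end{equation}

\begin{lemma}\label{lem:closed}
If a stub $qx$ has $q\in Z$ and $x\in X$, then $N(x)\subseteq Z$. Moreover, $N({\cal X})\subseteq Z$.
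\end{lemma}
\begin{proof}
Let $x_0\in X\setminus S$ hit $q$. Since $q$ is marked, $x_0$ is not in a stub. The path from $x_0$ to $q$
does not contain $x$. Let $y$ be a neighbor of $x$; it is not a free end. If $y$ is on the path, then it
is one of the marked vertices there, and an initial part of the path shows that $x_0$ hits $y$. Otherwise
we extend the path by $x$ and $y$, and again $x_0$ hits $y$. So $y\in Z$.

For the second claim, it remains to consider a vertex $x\in V({\cal X})$ that is not in a stub. Its
neighbor in ${\cal C}$ lies in the same unit or in $Z$. It hits all its other neighbors, and these lie in
$Z$ because $x\in X\setminus S$.
\end{proof}

Let $Q$ be a path of $K$ that is not a pair. Attaching a leaf to each marked vertex of $Q$ gives a path
$\hat{Q}$ with $\|Q\|$ vertices. Let $r(Q)$ be the number of runs in $Q$, let $\alpha(Q)$ be the number of
candidates in $Q$, and let $e(Q)$ be the number of endpoints of $\hat{Q}$ whose neighbor in $\hat{Q}$ lies
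in a run. Clearly, $e(Q)\le 2r(Q)$.

\begin{lemma}\label{lem:count}
Every path $Q$ of $K$ that is not a pair satisfies
\begin{equation}\label{eq:path}
\|Q\|-3\ \ge\ \capa(Z\cap V(Q))-\alpha(Q)+3r(Q)-e(Q).
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\sigma\ \ge\ \capa(Z)-\alpha+r\ \ge\ \capa(Z)-|{\cal X}|-d.
\end{equation}
\end{lemma}
\begin{proof}
Let $z=|Z\cap V(Q)|$, and let $a$ be the number of endpoints of $\hat{Q}$ whose neighbor in $\hat{Q}$ lies
in $Z$. These endpoints are the candidates in $Q$ and the leaves attached to marked vertices of $Z$. So
\[
2z-a=\capa(Z\cap V(Q))-\alpha(Q).
\]
If $z=r(Q)=0$, then (\ref{eq:path}) says that $\|Q\|\ge 3$, which is true.

Otherwise, regard each vertex of $Z\cap V(Q)$ and each run in $Q$ as a block. The blocks are disjoint, no two
are adjacent in $\hat{Q}$, and they consist of internal vertices of $\hat{Q}$. They have at least $z+2r(Q)$
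vertices in total. Deleting them from $\hat{Q}$ leaves $z+r(Q)+1$ nonempty subpaths. Of the first and the last
subpath, $2-a-e(Q)$ have at least two vertices. Therefore
\[
\|Q\|\ge(z+2r(Q))+(z+r(Q)+1)+(2-a-e(Q)),
\]
which is (\ref{eq:path}).

We have $3r(Q)-e(Q)\ge r(Q)$. A pair is one candidate, has no hit vertex, and contributes $-1$ to $\sigma$.
Summing over the paths of $K$ gives the first inequality of (\ref{eq:sum}). The second follows from
(\ref{eq:cand}).
\end{proof}

If ${\cal X}$ is nonempty and not dense, then Lemmas~\ref{lem:cap} and~\ref{lem:closed} give
$\capa(Z)-|{\cal X}|\ge 2$, and hence $\sigma+d\ge 2$. The next lemma deals with the possibility that
${\cal X}$ is empty.

\begin{lemma}\label{lem:sigma}
We can find a dense family, or else the following statements hold.
\begin{enumerate}
\item\label{stat:all} $\sigma+d\ge 0$.
\item\label{stat:one} If $d=1$ and $t\le 2$, then $\sigma\ge 0$.
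\item\label{stat:zero} If $d=0$, then $\sigma\ge 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the preceding remark, we may assume that ${\cal X}=\emptyset$. Then (\ref{eq:sum}) gives
$\sigma+d\ge\capa(Z)$, which proves Statement~\ref{stat:all}. We will use the following fact. A free end in $X$
that is not in a stub hits at least one vertex, because its degree in $H$ is at least~2. So it is an owner if
$Z=\emptyset$.

{\em Statement~\ref{stat:one}:} Suppose that $\sigma=-1$. Then $Z=\emptyset$ and $K$ contains a pair. Since $d=1$,
one vertex of this pair is in $X$, and is therefore an owner. Its run lies in another path of $K$, and a path
containing a run has size at least~4. Since $t\le 2$, we get $\sigma\ge 0$, a contradiction.

{\em Statement~\ref{stat:zero}:} Suppose that $d=0$ and $\sigma\le 1$. Then $\capa(Z)\le 1$, and there are two cases.

{\em Case 1: $Z$ consists of one marked vertex $q$.} Now $\sigma=1$, and equality holds in every inequality used
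to derive (\ref{eq:sum}). In particular, $\alpha=|S|$. Each candidate contains an owner, so every owner lies in a
candidate.

Let $Q$ be the path containing $q$. It is not a stub, for otherwise Lemma~\ref{lem:closed} would give
$|Z|\ge 2$. So $Q$ is long and $\alpha(Q)=0$. We have $e(Q)\le 1$, since $q$ is not in a run. The equality
$3r(Q)-e(Q)=r(Q)$ then forces $r(Q)=0$, and equality in (\ref{eq:path}) gives $\|Q\|=4$. Thus $Q=qyu$ for a free
end $u$. As $u$ is not in a candidate, it is not an owner, and every vertex that it hits lies in $Z$. Hence
$N(u)=\{y,q\}$. But then Operation~4 is applicable, a contradiction.

{\em Case 2: $Z=\emptyset$.} Let $\pi$ be the number of pairs in $K$, and let $L$ be the number of free ends of long
paths in $K$. Then $\alpha=\pi$. Every free end of $K$ that is not in a stub is an owner, so $r\ge 2\pi+L$. By
(\ref{eq:sum}), $\pi+L\le\sigma\le 1$.

Assume first that $K$ has a long path. No path of $K$ has two marked endpoints, since this would give
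$\sigma\ge 3-\pi\ge 2$. Hence $L=1$ and $\pi=0$, and the only long path of $K$ has one marked endpoint. As
$\sigma\le 1$, this path has the form $qyu$, with $q$ marked and $u$ a free end. The only possible run is $qy$, and
its owner must be $u$. So $u$ hits $y$. Since $uy$ is an edge of ${\cal C}$, the path~(\ref{eq:hit}) from $u$ to $y$
has $m\ge 1$. But then $x_m\ne u$ also hits $y$, contradicting Statement~\ref{stat:unique} of Lemma~\ref{lem:prep}.

So $K$ has no long path. Then $r=0$, hence $\pi=0$, and $K$ consists of $t$ stubs. Their $t$ free ends have all their
neighbors among the $t$ marked vertices of $K$. They form a dense family by Lemma~\ref{lem:cap}.
\end{proof}

\begin{lemma}\label{lem:tree}
We can find a dense family, or else $w(T)\ge\frac{5}{8}\|H\|$.
\end{lemma}
\begin{proof}
Assume that Lemma~\ref{lem:sigma} finds no dense family for any group. For a group $K$ with $m_K$ marked vertices,
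let
\[
\ell_K=m_K+(|X_K|-t_K+1).
\]
The paths of $K$ have $2t=m_K+|X|+d$ endpoints, so $\ell_K=t+1-d$. We claim that $8\ell_K\le 3\|K\|$. Since
$\|K\|=3t+\sigma$, the claim is equivalent to
\[
t+3\sigma+8d\ge 8.
\]
We check this using Lemma~\ref{lem:sigma}.
\begin{itemize}
\item If $d\ge 2$, the left side is at least $t+5d>8$.
\item If $d=1$, then either $t\ge 3$ and $\sigma\ge-1$, or $t\le 2$ and $\sigma\ge 0$.
\item If $d=0$ and $t\ge 2$, then $\sigma\ge 2$.
\item If $d=0$ and $t=1$, then the only path of $K$ is dead. So its size is at least~6, and $\sigma\ge 3$.
\end{itemize}
The claim holds in each case.

The cycles of ${\cal C}$ contain no marked vertices. So Lemma~\ref{lem:loss} gives
\[
|M|+\loss(T)\le\frac{1}{3}n_c+\sum_K\ell_K\le\frac{3}{8}\Bigl(n_c+\sum_K\|K\|\Bigr)=\frac{3}{8}\|H\|.
\]
The lemma follows, since $w(T)=\|H\|-|M|-\loss(T)$.
\end{proof}

\begin{theorem}\label{th:main}
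Given a connected graph $G$, the algorithm computes in polynomial time a connected marked graph $H$, a spanning tree
$T$ of $H$, and an integer $c\ge 0$ such that
\begin{enumerate}
\item $\opt(G)=\opt(H)+c$ and $\mu(G)\le\mu(\hat{H})+c$;
\item either $|V(H)|\le 5$ and $T$ is optimal, or $|V(H)|\ge 6$ and $w(T)\ge\frac{5}{8}|V(\hat{H})|$;
\item any spanning tree $T'$ of $H$ can be turned in polynomial time into a spanning tree of $G$ with at least
$w(T')+c$ internal vertices.
\end{enumerate}
\end{theorem}
\begin{proof}
Every safe operation decreases the total number of vertices and edges, so at most $|V(G)|+|E(G)|$ of them are
performed. Each execution of Steps~\ref{step:pcc} through~\ref{step:trans} takes polynomial time, and the dense
families in Lemmas~\ref{lem:pcc}, \ref{lem:prep}, and~\ref{lem:sigma} are given explicitly. The first and third
statements follow from Lemmas~\ref{lem:local} and~\ref{lem:op6}. The second follows from Lemma~\ref{lem:tree}.
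\end{proof}

\begin{theorem}\label{th:kernel}
There is a polynomial-time algorithm that, given an instance $(G,k)$ of PMIST, either solves it or outputs an
equivalent instance $(G',k')$ with $k'\le k$, $k'-\mu(G')\le k-\mu(G)$, and
\[
|V(G')|<\min\Bigl\{\frac{8}{5}k,\ 8\bigl(k-\mu(G)\bigr)\Bigr\}.
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:main}, and let $G'=\hat{H}$ and $k'=k-c$. If $|V(H)|\le 5$, we know $\opt(G)$. If
$w(T)\ge k'$, the answer is yes. Otherwise we output $(G',k')$. It is equivalent to $(G,k)$ because
$\opt(G')=\opt(H)$, and $k'-\mu(G')\le k-\mu(G)$ by Theorem~\ref{th:main}. We have
$k\ge k'>\frac{5}{8}|V(G')|$. Since $\mu(G')\le\frac{1}{2}|V(G')|$, we also have
$k-\mu(G)\ge k'-\mu(G')>\frac{1}{8}|V(G')|$.
\end{proof}

Nederlof \cite{Ned13} solves MIST on $n$-vertex graphs in deterministic time $2^nn^{O(1)}$. Applying his algorithm to
the kernel, we can decide in time $2^{8s}n^{O(1)}$ whether $G$ has a spanning tree with at least $\mu(G)+s$ internal
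vertices.

\begin{corollary}\label{cor:excess}
Given a connected graph $G$ with at least three vertices, we can compute in polynomial time a spanning tree with at
least $\mu(G)+\frac{1}{4}(\opt(G)-\mu(G))$ internal vertices.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:main}, and turn $T$ into a spanning tree $\tilde{T}$ of $G$. If $|V(H)|\le 5$, then $\tilde{T}$ is
optimal, and we are done by (\ref{eq:mu}). Otherwise let $n'=|V(\hat{H})|$, $\mu'=\mu(\hat{H})$, and
$\gamma=c+\mu'-\mu(G)\ge 0$. Then
\[
w(\tilde{T})-\mu(G)\ge w(T)-\mu'+\gamma\ge\frac{1}{8}n'+\gamma.
\]
On the other hand, (\ref{eq:mu}) applied to $\hat{H}$ gives
\[
\opt(G)-\mu(G)=\opt(\hat{H})-\mu'+\gamma\le\mu'+\gamma\le\frac{1}{2}n'+\gamma.
\]
The ratio of the two bounds is at least $\frac{1}{4}$.
\end{proof}

The fraction $\frac{5}{8}$ cannot be raised above $\frac{2}{3}$ with our reduction rules. For $m\ge 3$, the unmarked
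complete bipartite graph $K_{m,2m-2}$ is reduced and has no dense family, and at most $2m-1$ of its $3m-2$ vertices
are internal in any spanning tree. We leave open whether PMIST has a kernel with $\frac{3}{2}k$ vertices.

\begin{thebibliography}{99}

\bibitem{BKK17} A.~Bj\"orklund, P.~Kaski, and I.~Koutis.
Directed Hamiltonicity and out-branchings via generalized Laplacians.
{\em Proc.\ ICALP 2017}. arXiv:1607.04002.

\bibitem{CHW16} Z.-Z.~Chen, Y.~Harada, and L.~Wang.
An approximation algorithm for maximum internal spanning tree.
arXiv:1608.00196, 2016.

\bibitem{ELSX26} Ajaykrishnan E~S, D.~Lokshtanov, S.~Saurabh, and J.~Xue.
After ETH: Directed Hamiltonicity in subexponential time.
arXiv:2612.06420, 2026.

\bibitem{FGST13} F.~V.~Fomin, S.~Gaspers, S.~Saurabh, and S.~Thomass\'e.
A linear vertex kernel for maximum internal spanning tree.
{\em Journal of Computer and System Sciences}, 79:1--6, 2013.

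\bibitem{LWCC15} W.~Li, J.~Wang, J.~Chen, and Y.~Cao.
A $2k$-vertex kernel for maximum internal spanning tree.
{\em Proc.\ WADS 2015}. arXiv:1412.8296.

\bibitem{LZ14} X.~Li and D.~Zhu.
A $4/3$-approximation algorithm for finding a spanning tree to maximize its internal vertices.
arXiv:1409.3700, 2014.

\bibitem{MR99} M.~Mahajan and V.~Raman.
Parameterizing above guaranteed values: MaxSat and MaxCut.
{\em Journal of Algorithms}, 31:335--354, 1999.

\bibitem{Ned13} J.~Nederlof.
Fast polynomial-space algorithms using inclusion-exclusion.
{\em Algorithmica}, 65:868--884, 2013.

\bibitem{PS03} E.~Prieto and C.~Sloper.
Either/or: Using vertex cover structure in designing FPT-algorithms -- the case of $k$-internal spanning tree.
{\em Proc.\ WADS 2003}.

\bibitem{PS05} E.~Prieto and C.~Sloper.
Reducing to independent set structure -- the case of $k$-internal spanning tree.
{\em Nordic Journal of Computing}, 12:308--318, 2005.

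\bibitem{Rad42} R.~Rado.
A theorem on independence relations.
{\em Quarterly Journal of Mathematics}, 13:83--89, 1942.

\bibitem{Sch03} A.~Schrijver.
{\em Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{SV14} A.~Seb\H{o} and J.~Vygen.
Shorter tours by nicer ears: $7/5$-approximation for the graph-TSP, $3/2$ for the path version, and $4/3$ for
two-edge-connected subgraphs.
{\em Combinatorica}, 34:597--629, 2014.

\bibitem{ZZ26} Z.~Zhang and A.~Zhang.
Improved approximation algorithms for two spanning tree problems.
arXiv:2612.16418, 2026.

\end{thebibliography}
\end{document}
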